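\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Word length in the Thompson group $V$,\\ one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Birget's theorem on word length in the Thompson
group $V$: up to constant factors, an element of table size $n$ has length
between $n$ and $n\log n$, and almost all such elements have length of
order $n\log n$. The upper bound rests on two observations. A leaf at depth
$d$ can be taken out of a binary tree with $2d$ generators, and a tree with
$n$ leaves has a leaf at depth at most $\log_2 n$. We use no normal form,
no estimate for the subgroup $F$, and no factorization of permutations.

We also give a short proof that finite direct products of finitely
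generated free groups embed in $V$ with linear distortion.
\end{abstract}


\section{Introduction}

Richard Thompson's group $V$ is infinite, simple and finitely presented;
see \cite{CFP}. Each of its elements is described by a finite table of
prefix replacements. Birget \cite[Theorem 3.8]{Bi} showed that an element
whose smallest table has $n$ entries has word length $\Omega(n)$ and
$O(n\log n)$, and that the upper bound is reached by almost all elements.
We reprove the whole of this statement as Theorem~\ref{main}.

The difficult part is the upper bound. In \cite{Bi} an element is factored
into two order-preserving elements and a permutation of the leaves of a
balanced tree. The order-preserving factors lie in Thompson's group $F$ and
are estimated from the normal form of \cite{CFP}. The permutation is split
into transpositions, which are estimated by a case analysis based on eight
conjugation identities.

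Two refinements are known. Burillo and Felipe \cite{BF} deduce from
Birget's bound the estimate $O(n+B\log B)$, where $B$ is the number of
clusters of consecutive leaves that stay consecutive. Bishop, Bodart,
Issini and Perego \cite[Section 4]{BBIP} prove the estimate
$O(n\log(2L))$, where $L$ is the length of a longest decreasing
subsequence of the leaf permutation. This gives a second proof of Birget's
upper bound. Like Birget, they pass from group elements to permutations,
using the fact that the shapes of the two trees have little effect on the
length (their Definition 4.2 and Lemma 4.3).

Our proof does not separate the trees from the permutation. We take an
arbitrary labelled tree apart, always removing a leaf close to the root,
and we take a balanced tree apart in the same order. Both end as the same
stack of leaves, and each leaf costs $O(\log n)$ generators. This is the
content of Lemmas \ref{pull} and \ref{balance}, each proved by one
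displayed line. The argument shows along the way that $V$ is finitely
generated. It does not give the refinements of \cite{BF,BBIP}.

Several ingredients are borrowed. The balanced intermediate tree is
Birget's, and our two lower bounds are condensed versions of his
arguments. The view of $V$ as a group that rearranges bracketed products is
classical and is developed by Dehornoy \cite{De}. Sleator, Tarjan and
Thurston \cite{STT} found the order $n\log n$ for rearranging a product by
the associative and commutative laws; they may apply a law to any
subexpression at unit cost, whereas we work only at the root. Stacking the
subtrees passed on the way to a leaf is the idea of Huet's zipper
\cite{Hu}, and the existence of a shallow leaf is what underlies leftist
heaps \cite[Section 5.2.3]{Kn}.

\medskip

We fix the alphabet $A=\{a,b\}$. The sets of finite and of infinite words
are $A^*$ and $A^\omega$, and $\varepsilon$ is the empty word. A finite set
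$P\subset A^*$ is a {\it maximal prefix code} iff the sets $xA^\omega$
($x\in P$) partition $A^\omega$. Equivalently, $P$ is the set of leaves of
a finite rooted binary tree in which every inner vertex has two children.
The inner vertices are the strict prefixes of the words in $P$, and there
are $|P|-1$ of them. The number of maximal prefix codes with $n$ words is
the Catalan number $\frac1n\binom{2n-2}{n-1}$.


\section{The Thompson group $V$}

\begin{defn}
A {\bf table} of size $n$ is a bijection $\varphi:P\to Q$ between maximal
prefix codes with $n$ words. It defines the permutation
$x\xi\mapsto\varphi(x)\,\xi$ of $A^\omega$, where $x\in P$ and
$\xi\in A^\omega$. These permutations form the {\bf Thompson group} $V$,
which acts on the left. The {\bf table size} $\|g\|$ of $g\in V$ is the
least size of a table for $g$.
\end{defn}

For finite words $x,y$ we write $g(x)=y$ iff $g(x\xi)=y\xi$ for all
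$\xi\in A^\omega$. This makes $g$ an injective partial function on $A^*$,
called the maximum extension in \cite{Bi}. Let $N(g)$ be the set of finite
words on which $g$ is undefined. It is closed under taking prefixes. The
next lemma shows that $\|g\|$ is the size of the table of the maximum
extension, so our definition agrees with Birget's.

\begin{lem}\label{size}
The minimal words outside $N(g)$, in the prefix order, form the domain of
a smallest table for $g$, and $\|g\|=|N(g)|+1$.
\end{lem}
{\bf Proof.} If $g$ has a table with domain $P$, then $N(g)$ consists of
strict prefixes of words in $P$, so $|N(g)|+1\le|P|$. Being finite and
closed under prefixes, $N(g)$ is the set of inner vertices of a binary
tree. Its leaves are the minimal words outside $N(g)$, and they form a
maximal prefix code $P_0$ with $|N(g)|+1$ words. The sets $g(x)A^\omega$
($x\in P_0$) partition $A^\omega$, so the restriction of $g$ to $P_0$ is a
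table. \ \ \ $\Box$


\section{Word length in $V$}

Let $\Delta$ be any finite generating set of $V$. We write $|g|_\Delta$ for
the least length of a word over $\Delta^{\pm1}$ that represents $g$, and we
put $C_\Delta=\max\{\|\delta\|:\delta\in\Delta^{\pm1}\}$.

\begin{lem}\label{lower}
Every $g\in V$ satisfies \ $\|g\|-1\le(C_\Delta-1)\,|g|_\Delta$.
\end{lem}
{\bf Proof.} If $h(x)$ and $f(h(x))$ are defined, so is $(fh)(x)$. Thus
$N(fh)\subseteq N(h)\cup h^{-1}(N(f))$, and injectivity of $h$ gives
$|N(fh)|\le|N(f)|+|N(h)|$. Apply this along a shortest word for $g$ and use
Lemma~\ref{size}. \ \ \ $\Box$

\begin{thm}[Birget]\label{main}
{\bf (1)} For suitable constants $c_\Delta,c'_\Delta>0$, every
$g\in V-\{{\bf 1}\}$ satisfies
\[
c'_\Delta\,\|g\|\ \le\ |g|_\Delta\ \le\ c_\Delta\,\|g\|\,\log_2\|g\|.
\]
{\bf (2)} Among the elements of table size $n\ge2$, the inequality
\[
|g|_\Delta\ >\ \|g\|\,\log_{2|\Delta|}\|g\|
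\]
fails for a proportion of at most $32\,n^2(e/4)^n$, which tends to $0$
exponentially fast.
\end{thm}

\noindent{\bf Proof of (2).} Consider the tables with domain
$\{b,ab,\ldots,a^{n-2}b,a^{n-1}\}$. There are
$n!\cdot\frac1n\binom{2n-2}{n-1}$ of them, and they define distinct elements
$g$. If $a^{n-2}\in N(g)$, then $N(g)$ contains the $n-1$ prefixes of
$a^{n-2}$, so $\|g\|=n$. Otherwise the table contains $a^{n-1}\mapsto ya$
and $a^{n-2}b\mapsto yb$ for some $y$, and exchanging these two images gives
a table of the first kind. So at least half of the tables define elements
of table size $n$. Since $n!\ge(n/e)^n$ and
$\binom{2n-2}{n-1}\ge4^{n-1}/(2n)$, there are at least
\[
\frac{(4n/e)^n}{16\,n^2}
\]
elements of table size $n$. On the other hand, with $r=2|\Delta|$, at most
$2r^{\,n\log_r n}=2n^n$ words over $\Delta^{\pm1}$ have length
$\le n\log_r n$. Dividing gives (2). \ \ \ $\Box$

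\bigskip

\noindent{\bf Proof of (1).} Since $|g|_\Delta\ge1$, Lemma~\ref{lower} gives
the left inequality with $c'_\Delta=1/C_\Delta$. For the right inequality
we first describe the generators as moves on trees (1.1), then remove one
leaf (1.2), and then remove all of them (1.3).

\bigskip

\noindent{\bf (1.1) Trees and moves.} From now on a {\it tree} is a
bracketed product of distinct labels, such as $(1\,(2\,3))\,4$. We also
allow the empty tree $\emptyset$, with the rule
$\emptyset\,T=T\,\emptyset=T$. Trees that are multiplied together are always
assumed to have disjoint sets of labels.

Each label has an {\it address}, which records the path to it from the
root, with $a$ for a left factor and $b$ for a right factor. Its
{\it depth} is the length of its address. In the example, $2$ has address
$aba$ and depth $3$. Non-empty trees thus correspond to maximal prefix
codes whose words carry distinct labels. We write $T-i$ for the tree
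obtained from $T$ by substituting $\emptyset$ for the label $i$. This
substitution increases the depth of no other label.

If $S$ and $T$ are non-empty trees with the same labels, let $g_{S,T}\in V$
be given by the table that sends the address of each label in $S$ to its
address in $T$. Then $g_{T,U}\,g_{S,T}=g_{S,U}$. Every element of table size
$n$ is $g_{S,T}$ for two trees with $n$ labels.

\begin{defn}
There is a {\bf move} $S\to T$ iff $S$ and $T$ are products of the same
four or fewer trees, called {\bf blocks}, each used once, in any order and
with any bracketing. We write $S\xrightarrow{\,m\,}T$ iff at most $m$ moves
lead from $S$ to $T$.
\end{defn}

Moves are reversible. For a move $S\to T$ between non-empty trees, the
element $g_{S,T}$ lies in the finite set
\[
\Gamma=\{h\in V:\|h\|\le4\}.
\]
Indeed, drop the empty blocks from both products. The positions $u_j$ of
the remaining blocks in $S$ form a maximal prefix code, and so do their
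positions $v_j$ in $T$. A label with address $w$ inside block $j$ has
address $u_jw$ in $S$ and $v_jw$ in $T$. Hence $u_j\mapsto v_j$ is a table
for $g_{S,T}$.

\bigskip

\noindent{\bf (1.2) Removing one leaf.} In the next two lemmas the tree $Y$
serves as a stack.

\begin{lem}\label{pull}
If the label $i$ has depth $d$ in $T$, then \
$TY\xrightarrow{\,2d\,}(T-i)(iY)$ \ for every tree $Y$.
\end{lem}
{\bf Proof.} We use induction on $d$. If $d=0$, both sides are $iY$.
Otherwise $T$ is $UW$ or $WU$, where $i$ has depth $d-1$ in $U$. The
induction hypothesis, with $WY$ in place of $Y$, gives the middle arrow in
\[
TY\ \longrightarrow\ U(WY)\ \xrightarrow{\,2d-2\,}\ (U-i)\bigl(i(WY)\bigr)
\ \longrightarrow\ (T-i)(iY).
\]
The first arrow is a move with blocks $U,W,Y$. The last is a move with
blocks $U-i,\ i,\ W,\ Y$. \ \ \ $\Box$

\bigskip

\noindent{\bf (1.3) Removing all the leaves.}

\begin{lem}\label{balance}
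Let $S$ and $K$ be trees with the same $n\le2^k$ labels, and suppose that
every label has depth at most $k$ in $K$. Then \
$SY\xrightarrow{\,4kn\,}KY$ \ for every tree $Y$.
\end{lem}
{\bf Proof.} We use induction on $n$, with $k$ fixed; the case $n=0$ is
trivial. For $n\ge1$, some label $i$ has depth at most $k$ in $S$, since
otherwise $S$ would have at least $2^{k+1}$ labels. Then
\[
SY\ \xrightarrow{\,2k\,}\ (S-i)(iY)\ \xrightarrow{\,4k(n-1)\,}\ (K-i)(iY)
\ \xrightarrow{\,2k\,}\ KY.
\]
The outer arrows are Lemma~\ref{pull}, the last one read backwards. The
middle arrow is the induction hypothesis, with $iY$ in place of $Y$.
\ \ \ $\Box$

\bigskip

Now let $g\ne{\bf 1}$, let $n=\|g\|\ge2$, and write $g=g_{S,T}$ for trees
with $n$ labels. Put $k=\lceil\log_2n\rceil$. Form $K$ by placing the labels
on $n$ leaves of the complete binary tree of depth $k$, and $\emptyset$ on
the other leaves. Lemma~\ref{balance}, with $Y=\emptyset$, joins each of $S$
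and $T$ to $K$ by at most $4kn$ moves. Hence $g$ is a product of at most
\[
8n\lceil\log_2n\rceil\ \le\ 16\,n\log_2n
\]
elements of $\Gamma$. The right inequality of (1) follows, with
$c_\Delta=16\max_{h\in\Gamma}|h|_\Delta$. This proves Theorem~\ref{main}.
\ \ \ $\Box$


\section{Distortion}

An embedding $\iota$ of a finitely generated group $G$ in $V$ has
{\it linear distortion} iff the word length of $u\in G$ is at most a
constant times $|\iota(u)|_\Delta$. Birget's results on the distortion
functions of $V$ rest on the next theorem (see \cite[Theorem 6.4]{Bi}). He
computes the action of every reduced word in a particular pair of free
generators. The computation disappears if one chooses the generators for
the standard ping-pong argument so that each step lengthens a word.

\begin{thm}[Birget]
Every finite direct product of finitely generated free groups embeds in $V$
with linear distortion.
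\end{thm}
{\bf Proof.} Suppose $g(x)=y$. By Lemma~\ref{size}, $x=pw$ and $y=qw$ for
some entry $p\mapsto q$ of a smallest table for $g$. The strict prefixes of
$q$ are inner vertices of the image tree, so $|q|\le\|g\|-1$. By
Lemma~\ref{lower},
\begin{equation}\tag{$*$}
|g(x)|-|x|\ \le\ C_\Delta\,|g|_\Delta
\qquad\text{whenever $g(x)$ is defined.}
\end{equation}

Consider first a free group with a non-empty finite basis $X$. Choose $m$
with $2^m>2|X|$, and choose distinct words $z$ and $p_s$ ($s\in X^{\pm1}$)
in $A^m$. Let $Q$ be a maximal prefix code with $2^m-1\ge3$ words; none of
them is empty. For $s\in X$, define $\gamma_s\in V$ by a table that maps
\[
A^m-\{p_{s^{-1}}\}\ \text{ onto }\ p_sQ,
\qquad
p_{s^{-1}}Q\ \text{ onto }\ A^m-\{p_s\}.
\]
This extends to a homomorphism $u\mapsto\gamma_u$ from the free group to
$V$. For every $s\in X^{\pm1}$, the element $\gamma_s$ sends each word of
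length $\ge m$ that does not begin with $p_{s^{-1}}$ to a longer word that
begins with $p_s$. Applying the letters of a reduced word $u$ in turn to
$z$, we get $|\gamma_u(z)|-|z|\ge|u|$.

For a product of $t$ non-trivial free groups, make this construction for
each factor, obtaining $\gamma^{(j)}$ and $z_j$. Choose a maximal prefix
code $\{w_1,\ldots,w_t\}$, and send $(u_1,\ldots,u_t)$ to the element
$g\in V$ given by $g(w_j\xi)=w_j\,\gamma^{(j)}_{u_j}(\xi)$. This is a
homomorphism, and $g$ lengthens $w_jz_j$ by at least $|u_j|$. By $(*)$,
\[
|u_1|+\cdots+|u_t|\ \le\ t\,C_\Delta\,|g|_\Delta .
\]
So the homomorphism is injective and has linear distortion. \ \ \ $\Box$


\end{document}
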